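# Exact time independent description of rapidly oscillating analytic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle in a rapidly oscillating, bounded, dilation analytic potential is shown to be governed, after complex scaling, by an exact time independent Hamiltonian. This Hamiltonian is the scaled kinetic energy plus a bounded operator. Above an explicit frequency $\omega$ it is the limit of a geometrically convergent iteration. It gives transition amplitudes at all times, and its eigenvalues are the quasienergy resonances, including their widths. For strong driving it is enough that the static and ponderomotive energy scales stay below a fixed fraction of the photon energy. For a class of potentials that contains the oscillating Gaussian, the expansion in $1/\omega$, calculated by Rahav, Gilary and Fishman to order $\omega^{-4}$, is proved to be Borel summable. Its sum is the exact Hamiltonian.

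---

The quantum motion of a particle in a rapidly oscillating potential is considered, with the aim of replacing it by a static problem without any error. Potentials of this kind confine ions, and they have been used to trap ultracold atoms [1]. A state in such a trap is usually a resonance. It decays by tunneling through the effective barrier, and also by absorbing quanta from the drive. A complete static description should account for both processes.

The leading effect of a fast drive is the ponderomotive potential of Kapitza and of Landau and Lifshitz [2]. Grozdanov and Raković [3] approached the quantum problem with a periodic gauge transformation. Rahav, Gilary and Fishman [4,5] carried this out for a general smooth potential to order $\omega^{-4}$ and tested the resulting resonances numerically. They left the convergence and validity of the expansion open. Recursions for all orders are now standard [6–8], and they converge for bounded Hamiltonians whose norm is small compared with $\omega$ [8,9].

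Outside that regime the general rigorous results concern truncations. The optimal truncation has an exponentially small error for analytic classical systems [10] and for lattices with bounded local terms [11]. The error is a stretched exponential for Hamiltonian evolution equations with Gevrey data [12]. For a broad class of unbounded Hamiltonians, Burgarth, Hillier, Lonigro and Richter [13] recently proved that the truncation at order $N$ reproduces the evolution of smooth vectors over a fixed number of periods up to $O(\omega^{-N-2})$. The truncations are Hermitian and do not describe absorption, so their bound states may be only metastable, as Mori showed for a Friedrichs model [14]. A self-adjoint logarithm of the one period propagator always exists, but it has no resonances among its eigenvalues.

A separate line of work uses complex scaling. Yajima [15] and Howland [16] identified quasienergy resonances with eigenvalues of the scaled Floquet operator. Graffi, Grecchi and Silverstone [17] proved that perturbation theory in the field strength converges for individual resonances. For a static field, scaling was used to show that the Stark series is Borel summable to the resonance [18].

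In the present work the two lines are combined. Complex scaling opens a gap between the Floquet zones, although the kinetic energy is unbounded. The gap makes it possible to remove the time dependence exactly (Result 1). The construction is extended to drive amplitudes of order $\omega^{3/2}$, which covers the regime of Kapitza traps (Result 2). The exact Hamiltonian is then identified with the Borel sum of the high frequency expansion (Result 3).

The model is
$$
H(t)=T+V(x,\omega t),\qquad T=p^2/2, \tag{1}
$$
on $L^2(\mathbb R^d)$, in units $\hbar=m=1$. The potential is real and $2\pi$ periodic in $\tau=\omega t$. Periodic families of bounded operators $A(\tau)=\sum_nA_ne^{in\tau}$ form a Banach algebra with the norm $\|A\|=\sum_n\|A_n\|$. The time average is $\bar A=A_0$. The static part of the potential is thus $V_0$, and the drive is $\tilde V=V-V_0$.

The dilation $\psi^s(x)=e^{sd/2}\psi(e^sx)$ transforms (1) into
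$$
H^s=zT+V^s,\qquad z=e^{-2s},\qquad V^s=V(e^sx,\tau).
$$
It is assumed throughout that $V^s$ extends analytically, with values in the algebra, to a strip $|\operatorname{Im}s|<\theta_0<\pi/2$, and that
$$
v=\sup_s\|V^s\|<\infty .
$$
A vector $\psi$ is called analytic if $\psi^s$ has a bounded analytic extension to the same strip. Such vectors are dense. The example of Ref. [4],
$$
V=\gamma e^{-\beta x^2}\cos\tau,\qquad \gamma,\beta>0, \tag{2}
$$
has $\theta_0=\pi/4$ and $v=\gamma$. The profiles $1/\cosh^2x$ and $1/(1+x^2)$ allow any $\theta_0<\pi/2$.

The scaled Floquet Hamiltonian is
$$
\mathcal H_F=\mathcal H_0+V^s,\qquad \mathcal H_0=zT-i\omega\partial_\tau .
$$
For $s=i\theta$ with $0<\theta<\theta_0$, its discrete eigenvalues are the quasienergy resonances uncovered by the scaling [15,16]. The spectrum of $\mathcal H_0$ consists of the rays $n\omega+z\mathbb R_+$. These overlap when $\theta=0$. Otherwise they lie on parallel lines with spacing
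$$
\delta=\operatorname{Im}(\omega e^{2i\theta}),\qquad \theta=\operatorname{Im}s .
$$
For real frequencies $\delta=\omega\sin2\theta$. Complex frequencies will be needed later, so any $\omega$ with $\delta>0$ is allowed. The superscript of $V^s$ is dropped when $s$ is fixed.

The gap controls the equation for the generator of the gauge transformation. Let $LA=[T,A]$. For bounded $A$ and $\operatorname{Im}\eta>0$, the standard solution of the Sylvester equation [19] is
$$
(\eta+L)^{-1}A=-i\int_0^\infty e^{i\eta r}e^{irT}Ae^{-irT}\,dr. \tag{3}
$$
For $\operatorname{Im}\eta<0$ the factor $-i\int_0^\infty$ is replaced by $i\int_{-\infty}^0$. The result $X$ has norm at most $\|A\|/|\operatorname{Im}\eta|$. Differentiation of $e^{irT}Xe^{-irT}$ at $r=0$ shows that $X$ preserves the domain of $T$ and satisfies $\eta X+[T,X]=A$. Therefore the map
$$
RY=\sum_{n\ne0}e^{in\tau}(n\omega+zL)^{-1}Y_n
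$$
obeys
$$
\|(RY)_n\|\le\frac{\|Y_n\|}{|n|\delta},\qquad [\mathcal H_0,RY]=Y-\bar Y. \tag{4}
$$
For $S=RY$ it follows that $\partial_\tau S$ and $[T,S]$ belong to the algebra. In particular, $e^{\pm S}$ are continuously differentiable in $\tau$ and preserve the domain of $T$.

One now looks for $Y$ such that $e^S\mathcal H_Fe^{-S}=\mathcal H_0+\bar Y$. With $\operatorname{ad}_S=[S,\cdot\,]$, Eq. (4) gives
$$
e^S\mathcal H_Fe^{-S}=\mathcal H_0+e^{\operatorname{ad}_S}V-\int_0^1e^{r\operatorname{ad}_S}(Y-\bar Y)\,dr. \tag{5}
$$
The integral operator in (5) is inverted by $b(\operatorname{ad}_S)$, where $b(y)=y/(e^y-1)$, as in the Floquet–Magnus recursion [8]. Since $b(y)e^y=b(-y)$, the requirement becomes
$$
Y=\Phi(Y)\equiv b(-\operatorname{ad}_{RY})V-\big[b(\operatorname{ad}_{RY})-1\big]\bar Y. \tag{6}
$$

The Taylor coefficients of $b-1$ are majorized by those of
$$
h(a)=\frac a2+1-\frac a2\cot\frac a2,\qquad h(\tfrac12)<0.28,\qquad h'(\tfrac12)<0.6 .
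$$
Suppose that $\delta\ge8v$. On the ball $\|Y\|\le2v$ one has $\|\operatorname{ad}_{RY}\|\le4v/\delta\le\frac12$. Hence
$$
\|\Phi(Y)-V\|\le3v\,h(4v/\delta)<v, \tag{7}
$$
and the Lipschitz constant of $\Phi$ is at most
$$
\frac{6v}{\delta}h'(\tfrac12)+h(\tfrac12)<\frac34. \tag{8}
$$
Thus (6) has a unique solution in the ball. Starting from $Y=0$, the error after $j$ iterations is at most $2v(3/4)^j$. The argument applies to any operator valued $V$ in the algebra with $\|V\|\le v$. Define
$$
G=zT+W,\qquad W=\bar Y,\qquad P(\tau)=e^{S(\tau)},\qquad S=RY. \tag{9}
$$
The operator $G$ is the central object of this work.

**Result 1.** *Let $\omega>0$, $s=i\theta$, $0<\theta<\theta_0$ and $\delta=\omega\sin2\theta\ge8v$. Then $\|W\|\le2v\le\delta/4$ and*
$$
P\,\mathcal H_F\,P^{-1}=G-i\omega\partial_\tau. \tag{10}
$$
*Let $U$ be the propagator of (1). For analytic vectors $\phi,\psi$ and all $t\ge t'$,*
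$$
\langle\phi,U(t,t')\psi\rangle=\big\langle\phi^{-i\theta},\,P(\omega t)^{-1}e^{-i(t-t')G}P(\omega t')\,\psi^{i\theta}\big\rangle. \tag{11}
$$
*The spectrum of $\mathcal H_F$ is the disjoint union of the translates of the spectrum of $G$ by $n\omega$, $n\in\mathbb Z$. Modulo $\omega$, the quasienergy resonances correspond one to one to the discrete eigenvalues of $G$, with the same multiplicities.*

Equation (10) has just been derived. To obtain (11), let $U^s$ be the propagator of $H^s$ for $0\le\operatorname{Im}s<\theta_0$. It is given by the uniformly convergent Dyson series built on the contraction semigroup $e^{-izTt}$. The function $\langle\phi^{\bar s},U^s(t,t')\psi^s\rangle$ is therefore analytic inside this strip and continuous up to the real axis. On that axis it is constant by unitarity, so it is constant everywhere. By (10), the operator on the right of (11) solves the scaled Schrödinger equation on the domain of $T$. Uniqueness for the Duhamel equation identifies it with $U^{i\theta}$.

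For the last assertion, note that $G-i\omega\partial_\tau=\bigoplus_n(G+n\omega)$. Since $zT$ is normal, the spectrum of the $n$th block lies within $\delta/4$ of the ray $n\omega+z\mathbb R_+$. These sets are disjoint. At any fixed point the resolvents of the blocks are $O(1/|n|)$ for large $|n|$, so the direct sum has no additional spectrum. This completes the proof.

The solution can also be written as a convergent series. If $V$ is replaced by $\mu V$, the fixed point is analytic for $|\mu|<\delta/8v$ and bounded by $\delta/4$. For $\delta>8v$, Cauchy's estimate gives
$$
W=\sum_{j\ge1}W^{[j]},\qquad \|W^{[j]}\|\le\frac\delta4\Big(\frac{8v}\delta\Big)^j,
$$
where $W^{[j]}$ is homogeneous of degree $j$ in $V$. The first two terms are
$$
W^{[1]}=V_0,\qquad W^{[2]}=\frac12\sum_{n\ne0}\big[(n\omega+zL)^{-1}V_n,\,V_{-n}\big]. \tag{12}
$$

The usual theory is recovered by setting $z=1$ and expanding $(n\omega+L)^{-1}$ in (6) in powers of $L/n\omega$. This produces a formal series of differential operators,
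$$
T+\sum_{N\ge0}W^{(N)}\omega^{-N}. \tag{13}
$$
It is the high frequency expansion in the van Vleck gauge [7], where the generator has vanishing average. Any other formal reduction $(P',G')$ with $P'=1+O(1/\omega)$, such as that of Ref. [4], differs from it by a static transformation. Indeed, $Q=P'P^{-1}$ satisfies $i\omega\partial_\tau Q=G'Q-QG$. If the coefficients of $Q$ are static through some order, the next one has a static derivative. By periodicity it is static as well.

Result 1 requires an amplitude smaller than $\omega$. In a Kapitza trap the amplitude is $\kappa\delta$ with $\kappa$ large, and only the ponderomotive potential
$$
V_{\rm p}=\frac1{2\omega^2}\sum_{n\ne0}\frac{\nabla V_n\cdot\nabla V_{-n}}{n^2}
$$
is small compared with $\omega$. This regime is treated next. Fix $s=i\theta$ with $0<\theta<\theta_0$ and let $\omega>0$. Write the scaled potential as $V^s_n(x)=\int e^{ik\cdot x}\hat V_n(k)\,dk$. For a length $\sigma>0$ set
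$$
v_0=\int e^{\sigma|k|}|\hat V_0|\,dk,\qquad v_1=\sum_{n\ne0}\int e^{\sigma|k|}|\hat V_n|\,dk,\qquad \kappa=\frac{v_1}\delta .
$$
The ponderomotive energy scale is $\kappa^2/\sigma^2$.

**Result 2.** *Suppose that*
$$
v_0\le\frac\delta{24},\qquad \frac{\kappa^2}{\sigma^2}\le\frac\delta{1024}. \tag{14}
$$
*Then there are $G=zT+W$, with $\|W\|\le\delta/4$, and a bounded, periodic, invertible $P$ for which (10), (11) and the spectral assertions of Result 1 hold.*

*If $V_0$ and $\tilde V/\omega$ are fixed, with $v_0,v_1<\infty$, and $\omega\to\infty$, then $G$ can be chosen so that*
$$
\big\|\big(G-zT-V_0^s-V_{\rm p}^s\big)(1+|p|)^{-1}\big\|=O(\omega^{-1/2}). \tag{15}
$$
*Consequently every uncovered resonance of $T+V_0+V_{\rm p}$ is the limit of quasienergy resonances of the same total multiplicity.*

The proof uses one preliminary transformation, which reduces the perturbation to the ponderomotive scale. It is estimated in an algebra of analytic symbols, as is customary for quantum normal forms [20]. For $A=\sum_ne^{in\tau}\int e^{ik\cdot x}a_n(k,p)\,dk$, with $a_n$ analytic in $p$, let
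$$
\|A\|_{\sigma,\rho}=\sum_n\int e^{\sigma|k|}\sup_{|\operatorname{Im}p|\le\rho}|a_n(k,p)|\,dk .
$$
Then $\|A\|\le\|A\|_{0,0}$, and commutators are given by
$$
[e^{ik\cdot x}a(p),e^{il\cdot x}c(p)]=e^{i(k+l)\cdot x}\big\{[a(p+l)-a(p)]c(p)-[c(p+k)-c(p)]a(p)\big\}. \tag{16}
$$

Choose $\rho\ge32\kappa/\sigma$ and put $K=\delta/2\rho$. Split the drive as $\tilde V=V^<+V^>$, according to whether $|k|\le K$ or $|k|>K$. The generator $S'=RV^<$ has the symbol $\hat V_n(k)/d_n(k,p)$ for $n\neq0$ and $|k|\le K$, where
$$
d_n(k,p)=n\omega+z(k\cdot p+k^2/2).
$$
For $|\operatorname{Im}p|\le\rho$ one has $|d_n|\ge\delta/2$. Moreover, $d_n(k,p+l)-d_n(k,p)=z\,k\cdot l$. Together with $|k|e^{-\sigma|k|/2}\le2/e\sigma$, these facts give
$$
\|S'\|\le\kappa,\qquad \|S'\|_{\sigma,\rho}\le2\kappa,\qquad \|[S',V^<]\|_{\sigma/2,\rho}\le\frac{16}{e^2}\frac{\kappa^2}{\sigma^2}. \tag{17}
$$

For $0<\epsilon\le\sigma'\le\sigma/2$ and $0<\nu\le\rho'\le\rho/2$, Cauchy's estimate for the two differences in (16) yields
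$$
\|[S',A]\|_{\sigma'-\epsilon,\rho'-\nu}\le\Big(\frac2{e\epsilon\rho}+\frac2{e\sigma\nu}\Big)\|S'\|_{\sigma,\rho}\,\|A\|_{\sigma',\rho'} .
$$
Apply this $j$ times, with $\epsilon=\sigma/2j$ and $\nu=\rho/2j$, and use $j^j\le e^jj!$. The outcome is
$$
\frac1{j!}\|\operatorname{ad}_{S'}^jA\|\le q^j\|A\|_{\sigma/2,\rho/2},\qquad q=\frac{16\kappa}{\sigma\rho}\le\frac12. \tag{18}
$$
By (5), $e^{S'}\mathcal H_Fe^{-S'}=\mathcal H_0+V'$, with
$$
V'=e^{\operatorname{ad}_{S'}}V_0+\int_0^1r\,e^{r\operatorname{ad}_{S'}}[S',V^<]\,dr+e^{S'}V^>e^{-S'}. \tag{19}
$$
Equations (17) and (18), together with $\|V^>\|\le\kappa\delta e^{-\sigma K}$, imply
$$
\|V'\|\le2v_0+\frac{16}{e^2}\frac{\kappa^2}{\sigma^2}+\delta\kappa\,e^{2\kappa-\sigma K}.
$$

Now take $\rho=32\kappa/\sigma$. By (14), $\sigma K=\sigma^2\delta/64\kappa\ge16\kappa$, and so
$$
\frac{\|V'\|}\delta\le\frac1{12}+\frac{1}{64e^2}+\frac1{14e}<\frac18 .
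$$
Therefore (6) can be solved with $V'$ in place of $V$. The product $P=e^Se^{S'}$ satisfies (10), and the remaining assertions of Result 1 follow as before.

In the limit considered in (15), $\kappa$ is fixed and one takes $\rho=\sqrt\delta$ instead. Then $\|V'\|=O(1)$, $q=O(\omega^{-1/2})$, and $V^>$ is $O(\omega e^{-\sigma\sqrt\delta/2})$. Equations (7), (18) and (19) give, in operator norm,
$$
W=V_0^s-\frac z2\sum_{n\ne0}\iint_{|k|,|l|\le K}e^{i(k+l)\cdot x}\,\frac{k\cdot l\;\hat V_n(k)\hat V_{-n}(l)}{d_n(k,p+l)\,d_n(k,p)}\,dk\,dl+O(\omega^{-1/2}).
$$
For real $p$,
$$
\Big|\frac1{d_n}-\frac1{n\omega}\Big|\le\frac{|k||p|+k^2/2}{n^2\omega\delta}.
$$
Replacing both denominators by $n\omega$ thus costs $O(1/\omega)$ in the weighted norm of (15). After the cutoff is removed, the double integral becomes $V_{\rm p}^s$. This proves (15). It implies norm resolvent convergence, under which isolated eigenvalues of finite multiplicity are stable [21]. Result 2 is established.

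It remains to relate the exact Hamiltonian (9) to the series (13), at fixed amplitude. From here on $\hat V_n$ refers to the unscaled potential, and
$$
M_\sigma=\sum_n\int e^{\sigma|k|}|\hat V_n(k)|\,dk .
$$
Two classes of potentials are considered:

(a) $\theta_0>\pi/4$, and $M_\sigma<\infty$ for some $\sigma>0$;

(b) $\theta_0=\pi/4$, and $M_\sigma<\infty$ for every $\sigma>0$.

The Gaussian (2) is in class (b). The other two profiles mentioned above are in class (a).

**Result 3.** *Assume (a) or (b). Let $\phi,\psi$ be analytic vectors, with $e^{\sigma|p|}\psi\in L^2$ for the values of $\sigma$ in the assumption. The Borel transform*
$$
B(\zeta)=\sum_{N\ge0}\langle\phi,W^{(N)}\psi\rangle\,\frac{(-i)^N\zeta^{2N}}{(2N)!}
$$
*converges for $|\zeta|<\sigma$ and continues analytically along the positive axis. In case (b) it is entire. For every $\omega>16v$ and every $\theta\in(0,\theta_0)$ with $\omega\sin2\theta>8v$, the operator $W$ of (9) satisfies*
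$$
\langle\phi^{-i\theta},W\psi^{i\theta}\rangle=u\int_0^\infty e^{-u\zeta}B(\zeta)\,d\zeta,\qquad u=e^{-i\pi/4}\sqrt\omega. \tag{20}
$$
*The integral converges absolutely, and these matrix elements determine $W$.*

Termwise integration in (20) returns the series $\sum_N\langle\phi,W^{(N)}\psi\rangle\omega^{-N}$, so (20) is its Borel sum in the variable $\omega^{-1/2}$. The proof has three steps. The exact matrix element is continued to a half plane in $u$. It is then compared with convergent series for a truncated kinetic energy. Finally the two Borel transforms are identified, by a variant of the Nevanlinna–Sokal argument [22].

For the first step, write $\omega=iu^2$ and $u=|u|e^{i\chi}$. Call $\theta$ admissible if
$$
|\theta|<\theta_0,\qquad |\chi+\theta|<\pi/4,\qquad \delta=|u|^2\cos2(\chi+\theta)>8v .
$$
For given $u$ the admissible angles form an interval. The iterates of (6) are analytic in $(s,\omega)$ and converge uniformly, so the solution $W^s$ is analytic too. By uniqueness, a real shift of $s$ conjugates $W^s$ with a unitary dilation. Hence
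$$
w(u)=\langle\phi^{\bar s},W^s\psi^s\rangle
$$
is independent of $\operatorname{Re}s$, and by analyticity it is independent of $s$. It is a bounded analytic function on the set of $u$ that have an admissible angle.

This set contains the half plane $\operatorname{Re}u>u_0\equiv\sqrt{8v}$. For $|\chi|<\pi/4$ take $\theta=-\chi$, which gives $\delta=|u|^2$. For $\pi/4\le\pm\chi<\pi/2$ let $\theta\to\mp\pi/4$, so that
$$
\delta\to2|\operatorname{Re}u\,\operatorname{Im}u|\ge2(\operatorname{Re}u)^2 .
$$
Thus $w(u)/u$ belongs to the Hardy space $H^2$ of the half plane. By the Paley–Wiener theorem,
$$
w(u)=u\int_0^\infty e^{-u\zeta}f(\zeta)\,d\zeta,\qquad e^{-u_0\zeta}f\in L^2(0,\infty). \tag{21}
$$
Real frequencies $\omega>16v$ lie in the half plane, so (20) will follow from $f=B$.

In case (a) there is room to shift $\theta$ by $\pm\epsilon$, where $\epsilon=\theta_0-\pi/4$. Then $w$ is also bounded and analytic in the half planes $\operatorname{Re}(ue^{\pm i\epsilon})>u_0$. The two ends of the inverse Laplace contour can be bent to the directions $\pm(\pi/2+\epsilon)$. This shows that in case (a) $f$ is analytic for $|\arg\zeta|<\epsilon$.

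For the second step set $s=0$ and replace $T$ by $T_K=\min(p^2,K^2)/2$, with $T_\infty=T$. Frequency dependent cutoffs were used for averaging in Ref. [12]. Their effect is controlled here by exponential weights in momentum, in the manner of Combes and Thomas [23]. Let
$$
\|A\|_\sigma=\sum_n\max\big(\|A_n\|,\|e^{\sigma|p|}A_ne^{-\sigma|p|}\|\big),\qquad \|A\|_*=\sum_n\|A_ne^{-\sigma|p|}\| .
$$
The first is an algebra norm, and $\|V\|_\sigma\le M_\sigma$. The two norms are related by
$$
\|AA'\|_*\le\|A\|_\sigma\|A'\|_*,\qquad \|AA'\|_*\le\|A\|_*\|A'\|_\sigma. \tag{22}
$$
Below, $K$ is a positive integer with $K^2\ge16M_\sigma$, and $C$ denotes constants independent of $K$, $N$ and $\omega$.

In both norms $L_K=[T_K,\cdot\,]$ is bounded by $K^2/2$. The corresponding map $R_K$ is therefore bounded by $2/|\omega|$ for all complex $\omega$ with $|\omega|\ge K^2$. By (3), the same bound holds for $R_\infty$ on the positive imaginary axis. The contraction argument applies in the norm $\|\cdot\|_\sigma$, with $|\omega|/2$ and $M_\sigma$ in place of $\delta$ and $v$. It gives solutions $Y_K$ with $\|Y_K\|_\sigma\le2M_\sigma$.

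Two cutoffs $K<K'$ are compared in the following situations:

- $K'=K+1$ and $|\omega|\ge(K+1)^2$;
- $K'=\infty$ and $\omega\in i[K^2,\infty)$.

In both, $\|(T_{K'}-T_K)e^{-\sigma|p|}\|\le CKe^{-\sigma K}$. Hence $\|(L_{K'}-L_K)A\|_*\le CKe^{-\sigma K}\|A\|_\sigma$. The identity $R_K-R_{K'}=R_K(L_{K'}-L_K)R_{K'}$ then gives
$$
\|R_KY_K-R_{K'}Y_{K'}\|_*\le\frac2{|\omega|}\|Y_K-Y_{K'}\|_*+Ce^{-\sigma K}.
$$
Subtract the two equations (6) and telescope the powers of $\operatorname{ad}$. By (22), the single difference in each term can be measured in $\|\cdot\|_*$ and all other factors in $\|\cdot\|_\sigma$. The constants are those of (8), so
$$
\|Y_K-Y_{K'}\|_*\le\tfrac34\|Y_K-Y_{K'}\|_*+Ce^{-\sigma K}.
$$
For $w_K=\langle\phi,\bar Y_K\psi\rangle$ this yields
$$
|w_K-w_{K'}|\le Ce^{-\sigma K}. \tag{23}
$$
Here $w_\infty=w(u)$ for large real $u$, because both are limits of the same iteration.

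For finite $K$ the function $w_K$ is bounded and analytic in $|\omega|>K^2$. It has a convergent expansion $\sum_Nw_{N,K}\,\omega^{-N}$, and Cauchy's estimate with (23) gives
$$
|w_{N,K}|\le CK^{2N},\qquad |w_{N,K+1}-w_{N,K}|\le Ce^{-\sigma K}(K+1)^{2N}. \tag{24}
$$
The coefficient $w_{N,K}$ is obtained from $\langle\phi,W^{(N)}\psi\rangle$ by replacing each $T$ with $T_K$. The $V_n$ are bounded on every Sobolev space, with summable norms. Also, $T_K\to T$ strongly from $H^{r+2}$ to $H^r$, and $\psi$ lies in every $H^r$. Therefore $w_{N,K}\to\langle\phi,W^{(N)}\psi\rangle$ as $K\to\infty$.

For the third step let $B_K$ be the Borel transform formed with $w_{N,K}$. By (24),
$$
|B_K(\zeta)|\le Ce^{K|\zeta|},\qquad |B_{K+1}(\zeta)-B_K(\zeta)|\le Ce^{-\sigma K+(K+1)|\zeta|}.
$$
The $B_K$ thus converge locally uniformly in $|\zeta|<\sigma$. Their limit has the Taylor coefficients of $B$, which proves that $B$ converges in this disk. For $|\zeta|\le\sigma/2$ one has $|B-B_K|\le Ce^{-\sigma K/2}$.

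Take $u$ real and large, and $K=\lfloor u/2\rfloor$. Termwise integration gives $w_K=u\int_0^\infty e^{-u\zeta}B_K\,d\zeta$. Splitting this integral at $\sigma/2$ and using (23), one finds
$$
E(u)\equiv w(u)-u\int_0^{\sigma/2}e^{-u\zeta}B(\zeta)\,d\zeta=O(e^{-\sigma u/4}).
$$
The function $E$ is bounded for $\operatorname{Re}u>u_0$, as an integration by parts in the second term shows. So $e^{\sigma u/4}E(u)$ is of exponential type there. It is bounded on the real axis and on the line $\operatorname{Re}u=u_0+1$. The Phragmén–Lindelöf theorem, applied in the two quadrants, shows that it is bounded to the right of this line. By the Paley–Wiener theorem, the inverse Laplace transform of $E(u)/u$ then vanishes on $(0,\sigma/4)$. In other words, $f=B$ almost everywhere on that interval.

In case (a), $f$ is analytic along the positive axis and is thus the continuation of $B$. In case (b), $\sigma$ is arbitrary, so $B$ is entire and equals $f$ on the whole axis. Equation (21) now gives (20).

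Finally, consider the vectors whose Fourier transforms are polynomials times $e^{-|k|^\alpha}$, with $1<\alpha<\pi/2\theta_0$. They satisfy all the hypotheses. After scaling they are polynomials times $\exp(-e^{\mp i\alpha\theta}|k|^\alpha)$, and these are dense in $L^2$. Indeed, if a function is orthogonal to all of them, its product with the conjugate weight has an entire Fourier transform with vanishing Taylor coefficients. Hence (20) determines the bounded operator $W$, and Result 3 is proved.

The results are illustrated with the oscillating Gaussian (2), for which $V=g(x)\cos\tau$ and $g=\gamma e^{-\beta x^2}$. Terms of odd degree in $g$ average to zero. Terms of degree four or more do not contribute through order $\omega^{-4}$, because $[[[T,g],g],g]=0$. Expansion of (12) gives the Weyl symbols
$$
W^{(2)}=\tfrac14g'^2,\qquad W^{(4)}=-\tfrac34g'g'''p^2+\tfrac1{16}g'''^2 .
$$
Let $X$ have the Weyl symbol $\frac34g'g''p$. The static transformation $G\mapsto e^{-iX/\omega^4}Ge^{iX/\omega^4}$ adds $\frac34(g'g'')'p^2$ to $W^{(4)}$. The fourth order term becomes $\frac34g''^2p^2+\frac1{16}g'''^2$, which agrees with Ref. [4], including its quantum correction.

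By Result 1, these terms begin the expansion of an exact Hamiltonian that exists for $\omega>8\gamma$. By Result 3, that Hamiltonian is the Borel sum of the full series for $\omega>16\gamma$.

For stronger driving take $\theta=\pi/8$ and $\sigma^2=c/2\beta$, where $c=\cos2\theta$. A Gaussian integral gives $v_1\le2\gamma c^{-1/2}e^{1/2}$, and hence $v_1^2/\sigma^2\le16e\beta\gamma^2$. Condition (14) therefore holds when
$$
\omega\ge51\,(\beta\gamma^2)^{1/3}.
$$
This says that the height $\beta\gamma^2/2e\omega^2$ of the ponderomotive double barrier is below a fixed fraction of $\omega$. At fixed $\gamma/\omega$, every uncovered resonance of that barrier is a limit of true quasienergy resonances. The correspondence observed numerically in Ref. [4] is thereby proved in the Kapitza limit. The constants have not been optimized. For the parameters $\gamma=9$, $\beta=0.02$ of that calculation the bound requires $\omega\ge60$, well above the value $\omega=1.5$ used there to display the barrier.

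In summary, the time dependence of a rapidly oscillating analytic potential can be removed exactly, with no truncation error and no restriction on the elapsed time. The price is that the effective Hamiltonian is non-Hermitian and in general nonlocal. Some non-Hermiticity is unavoidable if the eigenvalues are to include the decay rates. Although every coefficient of the high frequency expansion is formally Hermitian, under the hypotheses of Result 3 the coefficients determine the complete complex quasienergies, including the losses due to absorption.

Several questions are not settled here. The proofs require bounded, dilation analytic potentials, so hard walls and Coulomb singularities are not covered. Borel summability has been proved at fixed amplitude, and not for the rearranged series that arises when the amplitude grows with $\omega$. In ordinary units the gap is $\hbar\omega\sin2\theta$, which closes as $\hbar\to0$. The results therefore make no statement about the classical problem, where chaotic layers may obstruct an exact reduction.

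**References**

[1] J. Jiang *et al.*, Phys. Rev. Lett. **131**, 033401 (2023); arXiv:2112.10954.

[2] P. L. Kapitza, Zh. Eksp. Teor. Fiz. **21**, 588 (1951); L. D. Landau and E. M. Lifshitz, *Mechanics*, §30.

[3] T. P. Grozdanov and M. J. Raković, Phys. Rev. A **38**, 1739 (1988).

[4] S. Rahav, I. Gilary and S. Fishman, Phys. Rev. Lett. **91**, 110404 (2003); arXiv:nlin/0302023.

[5] S. Rahav, I. Gilary and S. Fishman, Phys. Rev. A **68**, 013820 (2003); arXiv:nlin/0301033.

[6] N. Goldman and J. Dalibard, Phys. Rev. X **4**, 031027 (2014).

[7] A. Eckardt and E. Anisimovas, New J. Phys. **17**, 093039 (2015).

[8] F. Casas, J. A. Oteo and J. Ros, J. Phys. A **34**, 3379 (2001).

[9] S. Blanes, F. Casas, J. A. Oteo and J. Ros, Phys. Rep. **470**, 151 (2009).

[10] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[11] T. Kuwahara, T. Mori and K. Saito, Ann. Phys. **367**, 96 (2016); D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

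[12] K. Matthies and A. Scheel, Trans. Amer. Math. Soc. **355**, 747 (2003).

[13] D. Burgarth, R. Hillier, D. Lonigro and L. Richter, arXiv:2605.23734 (2026).

[14] T. Mori, Phys. Rev. A **91**, 020101(R) (2015); arXiv:1412.6738.

[15] K. Yajima, Commun. Math. Phys. **87**, 331 (1982).

[16] J. S. Howland, J. Math. Phys. **24**, 1240 (1983).

[17] S. Graffi, V. Grecchi and H. J. Silverstone, Ann. Inst. H. Poincaré Phys. Théor. **42**, 215 (1985).

[18] S. Graffi and V. Grecchi, Commun. Math. Phys. **62**, 83 (1978); I. W. Herbst and B. Simon, Phys. Rev. Lett. **41**, 67 (1978).

[19] R. Bhatia and P. Rosenthal, Bull. London Math. Soc. **29**, 1 (1997).

[20] D. Bambusi, S. Graffi and T. Paul, Commun. Math. Phys. **207**, 173 (1999).

[21] T. Kato, *Perturbation Theory for Linear Operators*, Ch. IV, §3.

[22] A. D. Sokal, J. Math. Phys. **21**, 261 (1980).

[23] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
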